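\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Optimal Connectivity Certificates against Bounded-Degree Faults:\\ Near-Linear Time and a Tight Bound for Vertex Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of failed vertices and edges has degree at most $f$ if every surviving vertex loses at most $f$ of its edges. An $f$-Mixed-Faulty-Degree (MFD) certificate of a graph $G$ is a subgraph that has the same connected components as $G$ after any such failure. Parter and Tzalik (SOSA 2025) proved that every simple $n$-vertex graph has an $f$-MFD certificate with $O(fn\log(n/f))$ edges, and that this is optimal for edge faults. Their construction takes exponential time. They asked for a polynomial-time construction, and for the right bound when only vertices fail.

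We compute $f$-MFD certificates of the optimal size $O(fn\log(n/f))$ in randomized time $O(m+fn\log^4 n)$, where $m$ is the number of edges. This is near-linear on all inputs, and linear once $m\ge fn\log^4 n$. We also give a deterministic algorithm that runs in time $O(mn\log^2 n)$. The algorithms do not search for cuts. They discard an edge when short random walks from its two endpoints have similar distributions.

We then show that $\Omega(fn\log(n/f))$ edges are necessary for vertex faults alone, for every $f\ge2$. The previous lower bound was $\Omega(fn)$. For $f=1$ we prove a lower bound of $\Omega(n\log n/\log\log n)$, and show that a matching upper bound would give a polylogarithmic saving in the Ruzsa--Szemer\'edi problem.
\end{abstract}

\section{Introduction}

A connectivity certificate of a graph is a sparse subgraph that can replace the graph in connectivity questions, even after failures. When the total number of failed edges or vertices is at most $f$, both the size and the construction time are settled: Nagamochi and Ibaraki~\cite{NI92} find a certificate of the optimal size $O(fn)$ in linear time.

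Bodwin, Haeupler and Parter~\cite{BHP24} proposed a much more demanding model, in which each vertex may lose $f$ of its edges and the total number of faults is unrestricted. Parter and Tzalik~\cite{PT25} extended it to vertex faults, and we use their terminology. All graphs are simple and undirected. A set $F\subseteq V(G)\cup E(G)$ \emph{damages} an edge if it contains the edge or one of its endpoints. The \emph{degree} $\deg_G(F)$ is the largest number of damaged edges at a vertex outside $F$.

\begin{definition}[Faulty-Degree Certificates, \cite{BHP24,PT25}]
A spanning subgraph $H\subseteq G$ is an \emph{$f$-MFD certificate} if $H-F$ and $G-F$ have the same connected components whenever $F\subseteq V(G)\cup E(G)$ and $\deg_G(F)\le f$. It is an \emph{$f$-EFD certificate} if this holds for all such $F\subseteq E(G)$, and an \emph{$f$-VFD certificate} if it holds for all such $F\subseteq V(G)$.
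\end{definition}

Using expander decompositions, \cite{BHP24} computed $f$-EFD certificates with $fn\poly(\log n)$ edges in polynomial time. The main theorem of~\cite{PT25} states that $f$-MFD certificates with $O(fn\log(2n/f))$ edges always exist.\footnote{We write $\log(2n/f)$ so that the bounds are meaningful for all $n>f$.} The same paper gives a matching lower bound for edge faults, and raises the following two questions.

The first is whether certificates of optimal size can be found efficiently. The greedy algorithm of~\cite{PT25} repeatedly asks whether two vertices can be separated by a fault set of degree $f$. Questions of this kind are hard already for $f=1$, since recognizing graphs with a matching cut is NP-complete~\cite{Chv84}. For edge faults, \cite{PT25} observe that one can use an approximation algorithm for Min-Max $s$-$t$ Cut and pay its ratio in the size. The ratio available to them is $O(\sqrt n)$~\cite{CGS17}.

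The second is whether the logarithmic factor is needed for vertex faults. The only lower bound known in this case is the bound $\Omega(fn)$ inherited from the classical model.

\paragraph{Related Work: Faulty-Degree Spanners.}
The model has also been studied for spanners, which approximately preserve distances. Upper bounds for edge faults appear in~\cite{BHP24}, and Bodwin and Lopez~\cite{BL26} proved unconditional lower bounds that match them for constant stretch. Chuzhoy and Parter~\cite{CP25} maintain such spanners and certificates in dynamic graphs, with size bounds that carry a factor $n^{O(1/k)}$ for a parameter $k\le(\log n)^{1/49}$. These results do not answer either question.

\subsection{Our Contribution}

Our main result attains the size bound of~\cite{PT25} in nearly the running time of Nagamochi and Ibaraki. Running times refer to a word RAM with $\Theta(\log n)$-bit words. ``With high probability'' means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

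\begin{theorem}[Main Result]\label{thm:main}
Let $n>f\ge1$, and let $G$ be a graph with $n$ vertices and $m$ edges. An $f$-MFD certificate of $G$ with $O(fn\log(2n/f))$ edges can be computed
\begin{enumerate}
\item[(a)] with high probability, in expected time $O(m+fn\log^4 n)$;
\item[(b)] deterministically, in time $O(n+mn\log^2(2n/f))$.
\end{enumerate}
\end{theorem}

When the algorithm in (a) succeeds, its output is correct for all fault sets at once. In particular, the faults may be chosen after seeing the certificate. A graph with $m\le fn$ can be returned unchanged, so the time in (a) is always within a polylogarithmic factor of the input size. To our knowledge, no polynomial-time construction of optimal size was known before, even for edge faults and $f=1$.

Our second result shows that the size is optimal for vertex faults as well.

\begin{theorem}[Lower Bound for VFD Certificates]\label{thm:lb}
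For all $n>f\ge2$, there is an $n$-vertex graph all of whose $f$-VFD certificates have $\Omega(fn\log(2n/f))$ edges. For $f=1$ and large $n$, there is an $n$-vertex graph all of whose $1$-VFD certificates have $\Omega(n\log n/\log\log n)$ edges.
\end{theorem}

Thus, for every $f\ge2$, the worst-case size is $\Theta(fn\log(2n/f))$ in all three fault models. For vertex faults with $f=1$ we fall short of a tight bound by a factor of $\log\log n$. Proposition~\ref{prop:rs} relates this case to the Ruzsa--Szemer\'edi problem.

\subsection{Our Approach}

\paragraph{Random Walks Avoid Bounded-Degree Faults.}
Consider a graph whose degrees are about $d$. A random walk at a surviving vertex takes a damaged edge with probability $O(f/d)$. A walk of $k\ll d/f$ steps is therefore likely to avoid any given fault set of degree $f$. If a fault set separates $u$ from $v$, the walks from $u$ and $v$ must end in nearly disjoint distributions. Hence similarity of these two distributions rules out all fault sets simultaneously. The argument makes no distinction between vertex faults and edge faults.

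\paragraph{Most Edges Pass the Test.}
A step of the walk averages the distributions of neighboring vertices, and averaging dissimilar distributions increases entropy. In a simple graph the entropy is already $\log d$ after one step, and it never exceeds $\log n$. So $k=O(\log(2n/f))$ steps make most adjacent pairs similar, and degree $d=O(fk)$ suffices. The inequality between entropy increments and total variation that we use is well known for random walks on groups and stationary graphs~\cite{EK10,BDKY15}; see also~\cite{Gou26}. Fei and Rubinfeld~\cite{FR26} use a related entropy argument to test bipartiteness.

To run the test quickly, we estimate the distances with Indyk's Cauchy sketches~\cite{Ind06}. To reach linear time on dense graphs, we run the walks in a random sample and use them to filter the other edges. This follows the scheme of Karger, Klein and Tarjan~\cite{KKT95}, with a backwards analysis in the style of Chan~\cite{Cha98}.

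\paragraph{Vertex Cuts from Pairs of Coordinates.}
The lower bounds for edge faults in~\cite{BHP24,PT25} are based on the hypercube. There the endpoints of an edge are joined by many disjoint paths of length three, and a vertex set of low degree cannot hit them all. We instead let every edge change \emph{two} coordinates. Failing all vertices at which these two coordinates disagree costs each survivor at most two neighbors. It separates the pattern $00$ from the pattern $11$, except along edges that change the very same pair. There are quadratically many pairs, so we can make each pair rare enough that these edges can be removed by vertex faults too.

\section{Fast Construction for Mixed Faults}

We begin with two elementary observations. When a fault set is applied to a subgraph, its elements outside that subgraph are ignored. This does not increase its degree. In this section, ``certificate'' means $f$-MFD certificate.

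\begin{observation}\label{obs:basic}
A spanning subgraph $H\subseteq G$ is a certificate if and only if, for every $F$ with $\deg_G(F)\le f$, the endpoints of every undamaged edge of $G\setminus H$ are connected in $H-F$. Consequently, a certificate of a certificate of $G$ is a certificate of $G$. Also, if $H$ is a certificate of $G$, then $H\cup E'$ is a certificate of $G\cup E'$ for any set $E'$ of new edges.
\end{observation}

\begin{proof}
The condition is clearly necessary. For sufficiency, replace each edge of a path in $G-F$ by a path in $H-F$. The two consequences follow because restricting $F$ to a subgraph does not increase its degree.
\end{proof}

A \emph{split} of $H$ is a graph $X$ obtained from a subgraph of $H$ by replacing each vertex with copies and distributing its edges among them. Every edge of the subgraph appears exactly once in $X$, so $X$ is simple. We identify the edges of $X$ with the corresponding edges of $H$. For a fault set $F$ in $H$, let $\widehat F$ consist of all copies of the vertices of $F$ and all edges of $F$ that appear in $X$.

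\begin{observation}\label{obs:split}
We have $\deg_X(\widehat F)\le\deg_H(F)$, and every path in $X-\widehat F$ projects to a walk in $H-F$ with the same edges.
\end{observation}

\begin{proof}
An edge of $X$ is damaged by $\widehat F$ exactly when it is damaged by $F$ in $H$. The edges at a surviving copy of $v$ are distinct edges at the surviving vertex $v$.
\end{proof}

\subsection{The Random Walk Test}

Let $X$ be a graph with $N$ vertices, $M$ edges and maximum degree at most $D$. Let $P$ be the transition matrix of the \emph{lazy walk}, which moves along each incident edge with probability $1/(2D)$ and otherwise stays in place. After $t$ lazy steps we take one final step, given by a stochastic matrix $W$. We use two choices of $W$: the identity $I$, and the \emph{neighbor step}, which moves to a uniformly random neighbor. Let $p_u^t$ be row $u$ of $P^tW$, and define
\[
\delta_t(u,v)=\|p_u^t-p_v^t\|_1 .
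\]
For a pair $e=\{u,v\}$ we also write $\delta_t(e)$.

\begin{lemma}[Similar Walks Cannot Be Separated]\label{lem:safe}
Let $\deg_X(F)\le g$, and let $u,v\notin F$ be vertices. Put $\varepsilon=0$ if $W=I$, and $\varepsilon=g/d$ if $W$ is the neighbor step and $X$ has minimum degree at least $d$. If
\[
\frac{tg}{2D}+\varepsilon<\frac14 \qquad\text{and}\qquad \delta_t(u,v)\le1,
\]
then $u$ and $v$ are connected in $X-F$.
\end{lemma}

\begin{proof}
Let $C$ be the component of $u$ in $X-F$. The walk from $u$ stays in $C$ until it first takes a damaged edge. At a vertex of $C$, a lazy step does so with probability at most $g/(2D)$, and the final step with probability at most $\varepsilon$. Hence $p_u^t(C)>3/4$. If $v\notin C$, the same argument for $v$ gives $p_v^t(C)<1/4$. Then $\delta_t(u,v)\ge2\bigl(p_u^t(C)-p_v^t(C)\bigr)>1$, a contradiction.
\end{proof}

Write $\Ent(p)=\sum_x p(x)\ln(1/p(x))$ for the entropy of a distribution $p$.

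\begin{lemma}[Most Edges Have Similar Walks]\label{lem:entropy}
If every row of $W$ has entropy at least $\ln a$, then for every $k$,
\[
\sum_{t=0}^{k-1}\ \sum_{e\in E(X)}\delta_t(e)^2\ \le\ 4DN\ln(N/a).
\]
\end{lemma}

\begin{proof}
Pinsker's inequality states that $\KL(p\,\|\,\mu)\ge\frac12\|p-\mu\|_1^2$. For distributions $p,q$ and $\mu=(p+q)/2$, it gives
\begin{equation}\label{eq:js}
\Ent(\mu)-\frac{\Ent(p)+\Ent(q)}2=\frac{\KL(p\,\|\,\mu)+\KL(q\,\|\,\mu)}2\ge\frac{\|p-q\|_1^2}8 .
\end{equation}
Since $P^{t+1}W=P\cdot P^tW$, we have
\[
p_u^{t+1}=\Bigl(1-\frac{\deg(u)}D\Bigr)p_u^t+\frac1D\sum_{v:\,uv\in E(X)}\frac{p_u^t+p_v^t}2 .
\]
This is a convex combination. Concavity of entropy and~\eqref{eq:js} yield
\[
\Ent(p_u^{t+1})\ge\Ent(p_u^t)+\frac1D\sum_{v:\,uv\in E(X)}\Bigl(\frac{\Ent(p_v^t)-\Ent(p_u^t)}2+\frac{\delta_t(u,v)^2}8\Bigr).
\]
Let $\Phi_t=\sum_u\Ent(p_u^t)$. When we sum over $u$, the entropy differences cancel, so
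\[
\Phi_{t+1}-\Phi_t\ge\frac1{4D}\sum_{e\in E(X)}\delta_t(e)^2 .
\]
Now sum over $t$, and use $\Phi_0\ge N\ln a$ and $\Phi_k\le N\ln N$.
\end{proof}

A \emph{$k$-step tester} for $X$ accepts or rejects each triple $(u,v,t)$ with $u,v\in V(X)$ and $0\le t<k$. It is \emph{valid} if it accepts all triples with $\delta_t(u,v)\le1/2$ and rejects all triples with $\delta_t(u,v)>1$.

\begin{lemma}[Fast Tester]\label{lem:tester}
Suppose that $N,D,k\le n^{O(1)}$. After a one-time preprocessing of $O(n)$ time, a $k$-step tester for $X$ can be built in expected time $O((N+M)k\log n)$. It is valid with high probability, and it answers each query in $O(1)$ time.
\end{lemma}

\begin{proof}
Let $\xi\in\mathbb R^{V(X)}$ have independent standard Cauchy entries, so that $\Ex\, e^{\mathrm i s\xi_x}=e^{-|s|}$ for real $s$. Compute $y^0=W\xi$ and $y^{t+1}=Py^t$ for $t<k$, using $O((N+M)k)$ arithmetic operations. We have $y_u^t-y_v^t=\sum_x(p_u^t(x)-p_v^t(x))\xi_x$, and therefore
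\[
\Ex\cos(y_u^t-y_v^t)=e^{-\delta_t(u,v)} .
\]
Repeat this $O(\log n)$ times independently. By Hoeffding's inequality, with high probability the average of the cosines is within $0.05$ of its mean for all $N^2k$ triples. The tester evaluates this average to within a further $0.05$, and accepts if the result is at least $1/2$. It is valid because $e^{-1/2}-0.1>1/2>e^{-1}+0.1$.

For the query time, store each value $y_u^t$ modulo $2\pi$ with error at most $0.01$. This takes $O(1)$ bits, so all repetitions for one pair $(u,t)$ fit into $O(1)$ blocks of at most $\frac14\log_2n$ bits each. (We may assume that $n$ is large.) A table with $O(\sqrt n)$ entries, indexed by two blocks, stores the sum of the corresponding cosines, each computed to within $0.01$. A query takes $O(1)$ lookups.

Finally, fixed-point arithmetic with $O(\log n)$ bits suffices. A Cauchy variable is the ratio of the coordinates of a uniform point in the unit disk. Such a point can be sampled to $O(\log n)$ bits in expected constant time. With high probability, this determines all the variables to within any prescribed inverse polynomial, and they all have magnitude $n^{O(1)}$. Multiplication by a stochastic matrix does not increase the maximum error, so the rounding errors only add up over the steps.
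\end{proof}

\subsection{Pruning to the Optimal Size}

Set
\[
k=\lceil256\ln(2n/f)\rceil,\qquad d=4kf .
\]
The \emph{$d$-core} of a graph is what remains after repeatedly deleting vertices of degree less than $d$. It can be computed in linear time. An $n$-vertex graph with an empty $d$-core has fewer than $dn$ edges.

We cannot delete all edges that pass the test together, since the walks that justify one deletion use the other edges. Algorithm~\ref{alg:prune} deletes a subset of degree at most $f$ in each round, and the analysis treats this subset as additional faults.

\begin{algorithm}[H]
\caption{$\mathsf{Prune}(H,f)$}\label{alg:prune}
\begin{algorithmic}[1]
\While{the $d$-core of $H$ is nonempty}
  \State Split the $d$-core into a graph $X$ with all degrees in $[d,2d)$.
  \State Build a $k$-step tester for $X$, with $D=2d$ and $W$ the neighbor step.
  \State $A\gets\{uv\in E(X): (u,v,t)\text{ is accepted for some }t<k\}$.
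  \State If $|A|<|E(X)|/2$, stop and report failure.
  \State Greedily choose a maximal set $R\subseteq A$ with at most $f$ edges at each vertex of $X$.
  \State $H\gets H\setminus R$.
\EndWhile
\State \Return $H$.
\end{algorithmic}
\end{algorithm}

In line 2, a vertex of degree $x\ge d$ gets $\lfloor x/d\rfloor$ copies. Each copy receives $d$ edges, and one copy also receives the remainder. We write $N$ and $M$ for the numbers of vertices and edges of $X$ in a given round.

\begin{lemma}\label{lem:prune}
If all testers are valid, Algorithm~\ref{alg:prune} returns a certificate of its input with fewer than $dn$ edges. In any execution on an input with $m_0$ edges, the sum of $M$ over all rounds is $O(km_0)$.
\end{lemma}

\begin{proof}
Consider a round with a valid tester. We first show that $H\setminus R$ is a certificate of $H$. Let $\deg_H(F)\le f$, and let $e\in R$ be undamaged by $F$. By Observation~\ref{obs:split}, the set $\widehat F\cup R$ has degree at most $g=2f$ in $X$. It contains neither endpoint of $e$. Since $e\in A$, we have $\delta_t(e)\le1$ for some $t<k$. Moreover,
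\[
\frac{tg}{2D}+\frac gd\le\frac{k-1}{8k}+\frac1{2k}<\frac14 .
\]
By Lemma~\ref{lem:safe}, the endpoints of $e$ are connected in $X-(\widehat F\cup R)$. Projecting the path shows that they are connected in $(H\setminus R)-F$. Observation~\ref{obs:basic} now applies.

Next we show that the round does not report failure. We have $dN\le2M\le n^2$, so $\ln(N/d)\le2\ln(n/d)\le k/128$. As $X$ is simple, every row of $W$ is uniform on at least $d$ vertices. Lemma~\ref{lem:entropy} with $a=d$ gives
\[
\sum_{t<k}\sum_{e\in E(X)}\delta_t(e)^2\le8dN\cdot\frac{k}{128}\le\frac{kM}8 .
\]
An edge outside $A$ has $\delta_t(e)>1/2$ for all $t<k$, and contributes more than $k/4$ to this sum. Hence $|A|\ge M/2$.

Finally, consider any round that passes line 5. By maximality, each edge of $A\setminus R$ has an endpoint that meets $f$ edges of $R$. There are at most $2|R|/f$ such vertices, each of degree less than $2d$. Therefore
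\[
\frac M2\le|A|\le|R|+\frac{4d|R|}f\le17k|R| .
\]
The next $d$-core is contained in the current one with $R$ removed. So $M$ shrinks by a factor of at most $1-1/(34k)$ per round, and its values sum to $O(km_0)$. When the loop ends the $d$-core is empty, which gives the size bound.
\end{proof}

Each $d$-core can be computed from the previous one in time $O(M)$. With the tester of Lemma~\ref{lem:tester}, a round takes expected time $O(Mk\log n)$. Algorithm~\ref{alg:prune} thus succeeds with high probability, in expected time
\begin{equation}\label{eq:time}
O(n+m_0k^2\log n)=O(n+m_0\log^3n).
\end{equation}
This already gives certificates of optimal size in near-linear time.

\subsection{Filtering Dense Graphs}

To remove the logarithmic factors from the dependence on $m$, we first reduce the number of edges to $O(fn\log n)$. In this subsection we use the parameters
\[
\ell=\lceil2^{12}\ln(2n)\rceil,\qquad D=8\ell f,\qquad W=I .
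\]

\begin{algorithm}[H]
\caption{$\mathsf{Filter}(H,f)$}\label{alg:filter}
\begin{algorithmic}[1]
\While{$M:=|E(H)|$ exceeds $4Dn$}
  \State $\Delta\gets\lceil2M/n\rceil$ and $q\gets D/(2\Delta)$.
  \State Form $X$ by splitting each vertex $v$ into $\lceil\deg_H(v)/\Delta\rceil$ copies of degree at most $\Delta$.
  \State Form a spanning subgraph $S\subseteq X$ by keeping each edge independently with probability $q$.
  \If{$S$ has maximum degree less than $D$}
    \State Build an $\ell$-step tester for $S$, and choose $t\in\{0,\dots,\ell-1\}$ uniformly.
    \State Delete from $H$ every edge $uv\in X\setminus S$ for which $(u,v,t)$ is accepted.
  \EndIf
\EndWhile
\State \Return $H$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:filter}
On an input with $m$ edges, Algorithm~\ref{alg:filter} runs in expected time $O(m+fn\log^4n)$. Its output has $O(fn\log n)$ edges, and is a certificate of the input with high probability.
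\end{lemma}

\begin{proof}
Consider one round. If its tester is valid, every deleted edge $e$ has $\delta_t(e)\le1$ in $S$, and $tf/(2D)<1/4$. The graph $S$ is a split of $H$, and none of its edges is deleted. By Lemma~\ref{lem:safe} and Observations~\ref{obs:basic} and~\ref{obs:split}, the new graph is a certificate of the old one.

We claim that the round leaves at most $M/2$ edges in expectation. The graph $X$ has $N\le n+2M/\Delta\le2n$ vertices. Since $M>4Dn$, we have $8D\le\Delta\le3M/n$ and $q\le1/16$. Write $\delta_t^S$ for the distances defined by the walk in $S$. Let $Y$ be the number of edges $e\in X\setminus S$ with $\delta_t^S(e)>1/2$, where we set $Y=0$ if the condition in line 5 fails.

Fix a possible sample $S$ of maximum degree less than $D$, and an edge $e\in X\setminus S$. The graph $S+e$ has maximum degree at most $D$. Corresponding rows of the transition matrices of $S$ and $S+e$ differ by at most $1/D$ in $\ell_1$ norm. By telescoping, corresponding rows of their $t$-th powers differ by at most $t/D\le1/8$. Hence
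\[
\delta_t^S(e)>1/2\quad\Longrightarrow\quad\delta_t^{S+e}(e)>1/4 .
\]
The probability of sampling exactly $S$ is at most $1/q$ times the probability of sampling exactly $S+e$. The map $(S,e)\mapsto(S+e,e)$ is injective, so
\[
\Ex\,Y\le\frac1q\sum_{S'}\Pr[S']\cdot\Ex_t\bigl|\{e\in S':\delta_t^{S'}(e)>1/4\}\bigr| ,
\]
where $S'$ ranges over the samples of maximum degree at most $D$. By Lemma~\ref{lem:entropy} with $a=1$, the inner expectation is at most $64DN\ln N/\ell$. Therefore
\[
\Ex\,Y\le\frac{128\,\Delta N\ln N}{\ell}\le\frac{768\,M\ln(2n)}{\ell}\le\frac M4 .
\]

Every degree in $S$ has mean at most $D/2$. By the Chernoff bound, the condition in line 5 fails with probability at most $2ne^{-D/6}\le1/16$. We may take the tester to be invalid with probability at most $1/8$. If neither event occurs, at most $|E(S)|+Y$ edges remain. The expected number of remaining edges is thus at most $M/16+M/8+qM+M/4\le M/2$, as claimed.

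It follows that the expected sum of $M$ over all rounds is at most $2m$, and that the expected number of rounds is $O(\log n)$. In particular, all testers are valid with high probability. A tester is built only when $S$ has fewer than $Dn$ edges, so building it takes expected time $O(Dn\ell\log n)=O(fn\log^3n)$. The rest of the round, including all queries, takes expected time $O(M)$. Summing over the rounds gives the stated time. The output has at most $4Dn$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), run $\mathsf{Filter}$ on $G$ and then $\mathsf{Prune}$ on the result. By Lemmas~\ref{lem:prune} and~\ref{lem:filter} and Observation~\ref{obs:basic}, with high probability the output is a certificate of $G$ with fewer than $dn=O(fn\log(2n/f))$ edges. The input of $\mathsf{Prune}$ has $m_0=O(fn\log n)$ edges, so by~\eqref{eq:time} it takes expected time $O(fn\log^4n)$.

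For (b), we use a deterministic tester. Compute all the vectors $p_u^t$ with $\ell_1$ error at most $0.01$, and accept a triple if the computed distance is at most $3/4$. This tester is always valid, and a round of $\mathsf{Prune}$ now takes time $O(NMk)$.

If $m\le dn$, return $G$. Otherwise start from the empty graph $H$, insert the edges of $G$ in $O(m/(dn))$ batches of at most $dn$ edges, and run $\mathsf{Prune}$ after each batch. By Observation~\ref{obs:basic}, $H$ is always a certificate of the graph inserted so far. Every call starts with at most $2dn$ edges, so $N\le2M/d\le4n$ in all of its rounds. By Lemma~\ref{lem:prune}, a call takes time $O(nk\cdot kdn)$. The total time is $O(mnk^2)$.
\end{proof}

\section{Lower Bound for $f$-VFD Certificates}

Call an edge $e=uv$ of $G$ \emph{$f$-critical} if there is a vertex set $F$ with $u,v\notin F$ and $\deg_G(F)\le f$ such that $u$ and $v$ are disconnected in $G-F-e$. An $f$-VFD certificate must contain every $f$-critical edge.

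We first construct graphs for small $f$, and then enlarge them by the standard blow-up, as in~\cite{PT25}. The \emph{$h$-fold blow-up} replaces each vertex by $h$ copies, and each edge by a complete bipartite graph between the copies of its endpoints. The following notion behaves well under this operation.

\begin{definition}[Shields]
An \emph{$s$-shield} for an edge $e=uv$ of $G$ is a vertex set $Z$ containing $u$ and $v$ such that:
\begin{enumerate}
\item[(1)] each of $u$ and $v$, and each vertex outside $Z$, has at most $s$ neighbors in $Z$;
\item[(2)] $u$ and $v$ are disconnected in $G-(Z\setminus\{u,v\})-e$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:blow}
If $e$ has an $s$-shield, then every copy of $e$ in the $h$-fold blow-up is $sh$-critical.
\end{observation}

\begin{proof}
Let $e'=u'v'$ be a copy of $e=uv$. Fail all copies of the vertices of the shield $Z$, except $u'$ and $v'$. By (1), each survivor has at most $sh$ failed neighbors. The only surviving copy of $e$ is $e'$. A surviving path from $u'$ to $v'$ that avoids $e'$ would therefore project to a walk that contradicts (2).
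\end{proof}

\paragraph{The Construction.}
Call a set $Q\subseteq[r]^4$ \emph{linear} if any two distinct quadruples in $Q$ agree in at most one position. Let $U=\{1,\dots,r\}\cup\{1',\dots,r'\}$. The \emph{pair} of a quadruple $(a,b,i,j)$ is the set $\{i,j'\}\subseteq U$.

For a linear set $Q$, define a bipartite graph $G_Q$ as follows. It has a left vertex $L(a,z)$ and a right vertex $R(a,z)$ for every \emph{index} $a\in[r]$ and every set $z\subseteq U$. For every $(a,b,i,j)\in Q$ and every $z\subseteq U\setminus\{i,j'\}$, it has the edge
\[
\bigl\{\,L(a,z),\ R(b,z\cup\{i,j'\})\,\bigr\}.
\]
The pair of this edge is $\{i,j'\}$. The graph has $2r4^r$ vertices and $|Q|4^{r-1}$ edges, so
\begin{equation}\label{eq:density}
\frac{|E(G_Q)|}{|V(G_Q)|}=\frac{|Q|}{8r}.
\end{equation}
Each quadruple contributes at most one edge at any vertex. The quadruples of the edges at a left vertex agree in the first position, and those at a right vertex agree in the second. Linearity therefore gives two properties:
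\begin{enumerate}
\item[(P1)] the edges at a vertex have pairwise disjoint pairs;
\item[(P2)] the neighbors of a vertex have distinct indices.
\end{enumerate}

\begin{lemma}\label{lem:shield}
If $Q$ is linear, then every edge of $G_Q$ has a $2$-shield.
\end{lemma}

\begin{proof}
Let $e=uv$ come from the quadruple $(a,b,i,j)$, where $u$ is the left endpoint, and put $\pi=\{i,j'\}$. Call a vertex with set $z$ \emph{low}, \emph{middle} or \emph{high} according to whether $|z\cap\pi|$ is $0$, $1$ or $2$. Thus $u$ is low and $v$ is high. Let $Z$ consist of all middle vertices, all low left vertices of index $a$, and all high right vertices of index $b$. In particular $u,v\in Z$.

To prove (1), we bound the number of neighbors in $Z$ of every vertex $x$ that is not middle. Recall that the set grows along an edge from left to right.
\begin{itemize}
\item Let $x$ be a low left vertex. Its neighbors are right vertices, so those in $Z$ are middle or high. They are reached by edges whose pairs meet $\pi$. By (P1), there are at most two such edges.
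\item Let $x$ be a high right vertex. Its neighbors in $Z$ are middle or low. They too are reached by edges whose pairs meet $\pi$, so there are at most two.
\item Let $x$ be a low right vertex. All its neighbors are low left vertices, so those in $Z$ have index $a$. By (P2), there is at most one.
\item Let $x$ be a high left vertex. All its neighbors are high right vertices, so those in $Z$ have index $b$. By (P2), there is at most one.
\end{itemize}

To prove (2), note that all vertices of $G_Q-(Z\setminus\{u,v\})$ are low or high. A path from $u$ to $v$ in this graph must use an edge between a low vertex and a high vertex. The pair of that edge is $\pi$, so by linearity its quadruple is $(a,b,i,j)$. Its endpoints are then a low left vertex of index $a$ and a high right vertex of index $b$. Both lie in $Z$ and both survive, so they are $u$ and $v$. Hence the path uses $e$.
\end{proof}

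We obtain an exact number of vertices by \emph{padding}. Given a graph on $n_0\le n$ vertices, take $\lfloor n/n_0\rfloor$ disjoint copies and add isolated vertices to reach $n$. Critical edges stay critical, and the ratio of edges to vertices drops by a factor of at most two.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $f\ge2$ and $h=\lfloor f/2\rfloor\ge f/3$. Suppose first that $n\ge8h$. Let $r$ be the largest odd integer with $2r4^rh\le n$. Then $r=\Omega(\log(n/h))=\Omega(\log(2n/f))$. Identify $[r]$ with $\mathbb Z_r$ and take
\[
Q=\{(a,\ b,\ a+b,\ a-b):a,b\in\mathbb Z_r\}.
\]
Since $r$ is odd, any two positions determine $a$ and $b$, so $Q$ is linear. By Lemma~\ref{lem:shield} and Observation~\ref{obs:blow}, all edges of the $h$-fold blow-up of $G_Q$ are $f$-critical. By~\eqref{eq:density}, its ratio of edges to vertices is $hr/8$. Padding gives an $n$-vertex graph with at least $hrn/16=\Omega(fn\log(2n/f))$ critical edges.

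If $n<8h\le4f$, it suffices to prove a bound of $\Omega(fn)$. Let $H$ be an $f$-VFD certificate of $K_n$. If some vertex had degree less than $f\le n-1$ in $H$, then failing its neighbors in $H$ would isolate it in $H$ but not in $K_n$. So $H$ has at least $fn/2$ edges.

For $f=1$, take the incidence graph between the points of $[r]^r$ and the axis-parallel lines. It is $r$-regular and has $2r^r$ vertices. Consider the edge $e$ between a point $x$ and a line $\lambda$ in direction $i$, and fail all other lines in direction $i$. A point loses at most one neighbor, and a surviving line loses none. Without $e$, a path from $x$ stays among the points and lines inside the hyperplane $\{y:y_i=x_i\}$, because $\lambda$ meets this hyperplane only in $x$. Thus every edge is $1$-critical. Take the largest $r$ with $2r^r\le n$, so that $r=\Omega(\log n/\log\log n)$, and pad.
\end{proof}

\paragraph{A Remark on the Case $f=1$.}
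The construction also explains why an upper bound of $O(n\log n/\log\log n)$ for $f=1$ would be hard to prove. Let $\rho(r)\,r^2$ be the largest number of edges in a bipartite graph with $r$ vertices on each side whose edges can be partitioned into at most $r$ induced matchings. Ruzsa and Szemer\'edi~\cite{RS78} proved that $\rho(r)\to0$. The best upper bound known to us is $\rho(r)\le2^{-\Omega(\log^*r)}$, which follows from the work of Fox~\cite{Fox11}.

\begin{proposition}\label{prop:rs}
For large $n$ and $r=\lfloor\frac14\log_2n\rfloor$, some $n$-vertex graph has $\Omega(\rho(r)^2\,n\log n)$ edges that are $1$-critical. Hence, if all graphs have $1$-VFD certificates with $O(n\log n/\log\log n)$ edges, then $\rho(r)=O(1/\sqrt{\log r})$.
\end{proposition}

\begin{proof}
Write $\rho=\rho(r)$. Let $\Gamma\subseteq[r]\times[r]$ have $\rho r^2$ edges, with a coloring $c:\Gamma\to[r]$ whose classes are induced matchings. Obtain $\Gamma'$ and its coloring $c'$ by applying independent uniformly random permutations to the two sides. The set
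\[
Q_0=\{(c(i,j),\,c'(i,j),\,i,\,j):(i,j)\in\Gamma\cap\Gamma'\}
\]
has expected size $\rho^2r^2$.

The color classes are matchings. So if two distinct quadruples of $Q_0$ agree in two positions, these are the first two. Call this a collision. The number $\sigma$ of ordered pairs of distinct edges of $\Gamma$ with the same color is at most $\rho r^2(r-1)$. One ordered pair of disjoint edges is mapped to another given one with probability $1/(r(r-1))^2$. The expected number of unordered collisions is therefore $\sigma^2/(2r^2(r-1)^2)\le\rho^2r^2/2$. Delete one quadruple from each collision. For some choice of the permutations, this leaves a linear set $Q$ with $|Q|\ge\rho^2r^2/2$.

Let $\pi=\{i,j'\}$ be the pair of a quadruple in $Q$. The pairs of the edges at any vertex of $G_Q$ lie in one induced matching of $\Gamma$ or of $\Gamma'$. Since $(i,j)$ is an edge of both graphs, at most one of these pairs meets $\pi$. The first two cases in the proof of Lemma~\ref{lem:shield} now give at most one neighbor, so every edge of $G_Q$ has a $1$-shield. As $2r4^r\le n$, the first claim follows from Observation~\ref{obs:blow} with $h=1$, equation~\eqref{eq:density} and padding. For the second claim, take $n=16^r$.
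\end{proof}

\paragraph{Open Ends.}
The worst-case size of $1$-VFD certificates lies between $\Omega(n\log n/\log\log n)$ and $O(n\log n)$, and we do not know whether it is $o(n\log n)$. On the algorithmic side, our near-linear time construction is Monte Carlo. A deterministic near-linear time tester would derandomize Algorithm~\ref{alg:prune}. It is also open whether the term $fn\log^4n$ can be removed, which would give linear time for all densities.

\end{document}
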